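\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\vec}{\bm}

\title{A Short Proof that Integer Linear-Exponential Programs\\ Have Succinct Optimal Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer linear-exponential programs allow the terms $2^x$ and $(x \bmod 2^y)$ in the constraints and in the objective of an integer program. Hitarth, Mansutti and Shabadi proved that whenever the optimum of such a program is attained, it is attained at a point computed by a straight-line program of polynomial size. Their proof designs and analyzes a variable elimination procedure that preserves optima. We prove the same theorem by a short exchange argument. After adding auxiliary variables, every solution is shown to have one of two properties:
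\begin{itemize}[itemsep=0pt]
\item it is a combination of the powers of two in the program, with small rational coefficients; or
\item it has two perturbations that are again solutions, and that move each variable in opposite directions or leave it fixed.
\end{itemize}
The lexicographically least optimal solution cannot have the second property. The proof relies only on Carath\'eodory's theorem for cones, Cramer's rule and Euler's theorem.
\end{abstract}

\section{Introduction}

A basic fact of integer linear programming is that an optimum, when attained, is attained at a point of polynomial bit size~\cite{BT76,GS78}. This paper concerns the counterpart of this fact for \emph{integer linear-exponential programming (ILEP)}. An instance of ILEP has variables $y_1,\dots,y_s$ ranging over $\N$. It asks to maximize or to minimize a term, subject to finitely many constraints $\tau\le 0$ and $\tau=0$. The objective and all the terms $\tau$ have the form
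\[
 d+\sum\nolimits_{i} a_i\, y_i+\sum\nolimits_{i} b_i\, 2^{y_i}+\sum\nolimits_{i,j} c_{i,j}\,(y_i \bmod 2^{y_j}),
\]
where the integers $d$, $a_i$, $b_i$ and $c_{i,j}$ are written in binary.

Binary notation is inadequate for the solutions, because the constraints $y_{i+1}=2^{y_i}$ force a tower of exponentials. Feasibility is nevertheless in NP, as shown by Chistikov, Mansutti and Starchak~\cite{CMS24}. Hitarth, Mansutti and Shabadi~\cite{HMS25} then showed that optimal solutions have short descriptions too. We give a direct proof of their result.

\subsection{Succinct optimal solutions}

Following~\cite{HMS25}, an \emph{integer linear-exponential straight-line program (ILESLP)} is a list of assignments to distinct variables, in which every variable receives an integer value. Each right-hand side is $0$, $v+v'$, $2^{v}$ or $a\cdot v$, where $v$ and $v'$ were assigned earlier and $a\in\Q$. The size of an ILESLP is its length as a string, with variable indices in unary, and with numerators and denominators in binary. It \emph{represents} a solution if it assigns to each $y_i$ its value in that solution. ILESLPs extend the power circuits of~\cite{MUW12} with rational scaling.

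\begin{theorem}[{\cite[Theorem~1]{HMS25}}]\label{thm:main}
Every instance of ILEP whose optimum is attained has an optimal solution that is represented by an ILESLP of size polynomial in the size of the instance.
\end{theorem}

We treat maximization and minimization together, with arbitrary linear-exponential objectives and with remainders allowed everywhere.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

The basic dichotomy is visible in a single equation.

\begin{example}
Consider $3x+z=2^y-1$, and write $u$ for $2^y$. The non-negative integer solutions of $3x+z=u-1$ are
\[
 (x,z,u)=(0,0,1)+\lambda_1\,(1,0,3)+\lambda_2\,(0,1,1),\qquad \lambda_1,\lambda_2\in\N .
\]
If one of the two coefficients is small, then $x$ and $z$ have short descriptions in terms of $y$. For instance, if $\lambda_2$ is small we have $z=\lambda_2$ and $x=(2^y-1-\lambda_2)/3$. If both coefficients are large, we can trade one for the other in either direction, and obtain the solutions $(x\pm1,z\mp3)$ with the same~$y$.
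\end{example}

In general, we take a solution and cut the binary expansions of all its variables at the positions given by the exponents. Once the carries are fixed, each block of bits is an integer point of a polyhedron with small coefficients. It is therefore a small vector plus a combination of small generators (Section~\ref{sec:blocks}). If every block has at most one large coefficient, the solution has a short description.

Otherwise, take the highest block with two large coefficients, and change the second largest one by $+T$ or $-T$, for a suitable period $T$. The exponents are themselves variables, so this may change the lengths of this block and of the higher ones. We restore the blocks one at a time, by adjusting the largest coefficient of each (Section~\ref{sec:exchange}). The two resulting solutions may be very far from the original, and they are not symmetric about it. However, the \emph{signs} of the changes are symmetric. This is impossible for the lexicographically least optimal solution (Section~\ref{sec:main}).

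\subsection{The proof in context}

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite[Part~I]{HMS25}. It imports two steps of the decision procedure of~\cite{CMS24}. It then builds decompositions of the search space on which a circuit for the objective is monotone, develops a variant of Bareiss's elimination, and bounds seven parameters across the iterations of the resulting algorithm. We use no result of~\cite{CMS24,HMS25}. Since we eliminate no variables, no coefficients have to be tracked: all our bounds are fixed once, in~\eqref{eq:constants}.

Several of our ideas come from earlier work. The shape of the solution in~\eqref{eq:final}, and the idea of comparing a solution with its shift by a period, are from~\cite{HMS25}. Division by successive powers of two with bounded carries, and the use of iterated totients to control periods, appear in~\cite{CMS24}. The carries are the states of the classical automaton for linear equations~\cite{BC96,WB00}. Gu\'epin, Haase and Worrell~\cite{GHW19} study paths between such states to place existential B\"uchi arithmetic in NP. Draghici, Haase and Manea~\cite{DHM24} satisfy exponential constraints by pumping loops while tracking residues, and obtain an exponential-space procedure. The distinction between close and distant exponents goes back to Semenov~\cite{Sem84}. Lemma~\ref{lem:cone} is the classical argument of von zur Gathen and Sieveking~\cite{GS78}. What we add is the parametrization of Section~\ref{sec:blocks} and the two-sided exchange of Section~\ref{sec:exchange}.

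Our argument is an existence proof. It does not give an elimination procedure, and we do not revisit the algorithms of~\cite{HMS25} for recognizing ILESLPs and for checking that they represent solutions.

\section{Preliminaries}

\paragraph*{Notation.}
We write $[a..b]$ for the set of integers from $a$ to $b$, $\vec x[i]$ for the $i$th entry of a vector $\vec x$, and $\norm{\vec x}$ for its maximum norm. Floors and remainders of vectors are taken entrywise. Logarithms are in base $2$, and $\varphi$ is Euler's totient function. Two real numbers have \emph{opposite signs} if both are zero, or if one is positive and the other is negative.

\paragraph*{Integer points of polyhedra.}
We include the standard proof of the following lemma; see~\cite{GS78} and~\cite[Chapter~17]{Sch86}.

\begin{lemma}\label{lem:cone}
Let $P=\{\vec a\in\R^N:\vec a\ge\vec 0,\ B\vec a\le\vec c\}$, with $B$ and $\vec c$ integral. Let $\Delta\ge1$ bound the absolute values of all minors of $(B\mid\vec c)$. Every integer point of $P$ equals $\vec h_0+\sum_{t=1}^r\lambda_t\vec h_t$, where $r\le N$, $\lambda_t\in\N$, and
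\begin{itemize}[itemsep=0pt]
\item $\vec h_0$ is an integer point of $P$ with $\norm{\vec h_0}\le(N+1)\Delta$;
\item $\vec h_1,\dots,\vec h_r\in\N^N$ are linearly independent, with $B\vec h_t\le\vec 0$ and $\norm{\vec h_t}\le\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The pointed cone $K=\{(\vec a,\theta)\ge\vec 0:B\vec a\le\theta\vec c\}$ is generated by its extreme rays. By Cramer's rule, each of them contains a non-zero integer vector of norm at most $\Delta$. Let $\vec a$ be an integer point of $P$. By Carath\'eodory's theorem, $(\vec a,1)$ is a non-negative combination of at most $N+1$ such vectors that are linearly independent. Let $(\vec h_1,0),\dots,(\vec h_r,0)$ be those with last entry $0$, and let $\lambda_1,\dots,\lambda_r$ be the integer parts of their coefficients. The other vectors have coefficients at most $1$. Put $\vec h_0=\vec a-\sum_t\lambda_t\vec h_t$. Then $(\vec h_0,1)$ is an integer vector, and it is a combination of the same vectors with coefficients in $[0,1]$. So it lies in $K$ and has norm at most $(N+1)\Delta$.
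\end{proof}

\paragraph*{A period for exponentiation.}
For an integer $D\ge1$, let $R=D\cdot\varphi(D)\cdot\varphi(\varphi(D))\cdots$, where the product stops upon reaching $1$. Every value of $\varphi$ is even or equal to $1$, and $\varphi(a)\le a/2$ for even $a$. Hence $R\le D^{1+\log D}$. Given a threshold $L$ and $a,a',e\in\N$, define
\[
 a\approx_e a'\quad\text{if}\quad a=a',\ \text{ or }\ a,a'\ge L\text{ and }a\equiv a' \pmod{R^e}.
\]
This notation applies to vectors entrywise. Note that $a\approx_{e+1}a'$ implies $a\approx_e a'$.

\begin{lemma}\label{lem:period}
Let $e\in\N$ and $L\ge R^e$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $f$ is a polynomial with coefficients in $\N$ and $\vec a\approx_e\vec a'$, then $f(\vec a)\approx_e f(\vec a')$.
\item If $a\approx_e a'$, then $2^a\equiv2^{a'}\pmod{R^e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), observe that $\approx_e$ is an equivalence relation, and that it is preserved by adding a natural number to both sides or multiplying both sides by one.

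For (b), assume $a\ne a'$, and let $q^t>1$ be a prime power dividing $R^e$. If $q=2$, then $t\le L\le\min(a,a')$, so $q^t$ divides both $2^a$ and $2^{a'}$. Let $q$ be odd. It divides one of the factors defining $R$, so $q-1$ divides the next factor. The coprime numbers $q-1$ and $q^{t-1}$ thus both divide $R^e$. Hence $\varphi(q^t)$ divides $a-a'$, and Euler's theorem gives $2^a\equiv 2^{a'}\pmod{q^t}$.
\end{proof}

\section{Cutting a solution into blocks}\label{sec:blocks}

We work with systems in which the exponents are sorted, and in which the differences between consecutive exponents are variables. Section~\ref{sec:main} reduces ILEP to this form.

\begin{definition}
Let $1\le m\le n$. For $\vec x\in\R^n$ and $k\in[0..m]$, put $\pi_k(\vec x)=\vec x[1]+\dots+\vec x[k]$. A \emph{block system} over $\vec x\in\N^n$ consists of linear equations $A\vec x=\vec b$ with integer coefficients, and of constraints of the forms
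\begin{equation}\label{eq:nonlinear}
 \vec x[i]=2^{\pi_l(\vec x)}-1\qquad\text{and}\qquad \vec x[i]=\bigl(\vec x[i']\bmod 2^{\pi_l(\vec x)}\bigr),\qquad\text{with } l\in[1..m].
\end{equation}
We require that every solution satisfies $\norm{\vec x}\le\pi_m(\vec x)$.
\end{definition}

We say that $\vec x^+$ and $\vec x^-$ \emph{flank} $\vec x$ if both differ from $\vec x$ and, for every $i$, the numbers $\vec x^+[i]-\vec x[i]$ and $\vec x^-[i]-\vec x[i]$ have opposite signs. This section and the next prove the following dichotomy.

\begin{proposition}\label{prop:dichotomy}
Let $\vec x$ be a solution of a block system, and let $C\ge1$ be an integer bounding the absolute values of the entries of $A$ and $\vec b$. Then $\vec x$ is flanked by two solutions, or
\[
 \vec x=\frac1D\sum\nolimits_{k=0}^m\vec a_k\,2^{\pi_k(\vec x)},
\]
where $D\ge1$ and $\vec a_k\in\Z^n$ have bit size polynomial in $n$ and $\log C$, and $\vec a_k[i]=0$ for all $i\in[1..k]$.
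\end{proposition}

Fix the system and the solution $\vec x$. We call $g_k=\vec x[k]$, for $k\in[1..m]$, the \emph{lengths}, and $p_k=\pi_k(\vec x)$, for $k\in[0..m]$, the \emph{cuts}. Put $u_k=2^{g_k}$.

\subsection{One polyhedron for each block}

The $k$th \emph{block} of $\vec x$ and the \emph{carry} at the $k$th cut are
\[
 \vec d_k=\lfloor\vec x/2^{p_{k-1}}\rfloor\bmod u_k\qquad\text{and}\qquad\vec c_k=A\,\lfloor\vec x/2^{p_k}\rfloor .
\]
Since $\norm{\vec x}<2^{p_m}$, we have $\vec x=\sum_{k=1}^m\vec d_k2^{p_{k-1}}$ and $\vec c_m=\vec 0$. Also, $\vec c_0=\vec b$. The identity $2^{p_k}\vec c_k=\vec b-A\,(\vec x\bmod2^{p_k})$ shows that $\norm{\vec c_k}\le(n+1)C$.

For $k\in[1..m]$, let $P_k$ be the polyhedron of all non-negative $(\vec d,u)\in\R^n\times\R$ that satisfy:
\begin{enumerate}[label=(B\arabic*),itemsep=1pt,leftmargin=3.2em]
\item\label{B1} $\vec d[i]\le u-1$ for all $i\in[1..n]$.
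\item\label{B2} $A\vec d+u\,\vec c_k=\vec c_{k-1}$.
\item\label{B3} One equation for each constraint~\eqref{eq:nonlinear}. If $k>l$, it is $\vec d[i]=0$. If $k\le l$, it is $\vec d[i]=u-1$ for a constraint of the first form, and $\vec d[i]=\vec d[i']$ for one of the second form.
\item\label{B4} $\vec d[i]=0$ for all $i\in[1..k-1]$.
\end{enumerate}
The point $(\vec d_k,u_k)$ lies in $P_k$. Indeed, \ref{B1} is clear, and \ref{B2} follows from $\lfloor\vec x/2^{p_{k-1}}\rfloor=\vec d_k+u_k\lfloor\vec x/2^{p_k}\rfloor$. Item~\ref{B3} states~\eqref{eq:nonlinear} block by block. Item~\ref{B4} holds because $g_i\le p_{k-1}<2^{p_{k-1}}$ for $i<k$.

Write each equation as two inequalities, and apply Lemma~\ref{lem:cone} with $N=n+1$ and $\Delta=((n+2)^2C)^{n+2}$. We obtain
\begin{equation}\label{eq:decomp}
 (\vec d_k,u_k)=(\vec v_{k,0},\mu_{k,0})+\sum\nolimits_{t\ge1}\lambda_{k,t}\,(\vec v_{k,t},\mu_{k,t}),\qquad\lambda_{k,1}\ge\lambda_{k,2}\ge\cdots,
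\end{equation}
with at most $n+1$ linearly independent \emph{generators} $(\vec v_{k,t},\mu_{k,t})$, $t\ge1$. The generators are non-zero and satisfy the homogeneous version of~\ref{B1}. So, for $t\ge1$,
\[
 \norm{\vec v_{k,t}}\le\mu_{k,t}\qquad\text{and}\qquad1\le\mu_{k,t}\le\Delta .
\]
By~\ref{B4}, we also have $\vec v_{k,t}[i]=0$ for all $t\ge0$ and $i<k$.

\subsection{A polynomial parametrization}

Replace the coefficients $\vec\lambda=(\lambda_{k,t})$ in~\eqref{eq:decomp} by variables $\vec z=(z_{k,t})$, and call the resulting affine maps $\vec d_k(\vec z)$ and $u_k(\vec z)$. Define
\[
 X(\vec z)=\sum\nolimits_{k=1}^m\vec d_k(\vec z)\cdot u_1(\vec z)\cdots u_{k-1}(\vec z).
\]
The entries of $X$ are polynomials with coefficients in $\N$, and $X(\vec\lambda)=\vec x$.

\begin{lemma}\label{lem:glue}
Let $\vec z$ be a vector of natural numbers that satisfies, for every $k\in[1..m]$,
\begin{equation}
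 u_k(\vec z)=2^{X(\vec z)[k]}.\tag{$E_k$}
\end{equation}
Then $X(\vec z)$ is a solution of the block system.
\end{lemma}

\begin{proof}
Let $\vec x'=X(\vec z)$ and $p'_k=\pi_k(\vec x')$. The hypothesis gives $u_1(\vec z)\cdots u_k(\vec z)=2^{p'_k}$, so $\vec x'=\sum_k\vec d_k(\vec z)\,2^{p'_{k-1}}$. Each $(\vec d_k(\vec z),u_k(\vec z))$ is an integer point of $P_k$. By~\ref{B1}, $\vec d_k(\vec z)$ consists of the bits of $\vec x'$ in the positions $[p'_{k-1}..p'_k-1]$, and all bits from position $p'_m$ on are zero. Hence~\ref{B3} gives the constraints~\eqref{eq:nonlinear}. By~\ref{B2},
$A\vec x'=\sum_{k=1}^m\bigl(\vec c_{k-1}2^{p'_{k-1}}-\vec c_k2^{p'_k}\bigr)=\vec b$.
\end{proof}

\subsection{Large blocks and loose blocks}

We now fix all remaining constants. Let $D$ be the product of the numbers $\mu_{k,1}$, over the blocks that have a generator. Let $R$ be obtained from $D$ as in the preliminaries, and put
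\begin{equation}\label{eq:constants}
 T=R^m,\qquad L=(n+2)\,\Delta\,T .
\end{equation}
Since $D\le\Delta^m$ and $R\le D^{1+\log D}$, we have $\log L=O(m^3\log^2\Delta)$. This is polynomial in $n$ and $\log C$. We will use that $L\ge\max(D,\Delta T,n,32)$. We will also use the following bound, which is immediate from Lemma~\ref{lem:cone}:
\begin{equation}\label{eq:bound}
 \norm{(\vec d_k(\vec z),u_k(\vec z))}\le L\,(1+\Lambda)\qquad\text{whenever } 0\le z_{k,t}\le\Lambda\text{ for all }t .
\end{equation}

\begin{definition}
Block $k$ is \emph{large} if $\lambda_{k,1}\ge L$, and \emph{loose} if $\lambda_{k,2}\ge2L$. A missing coefficient counts as~$0$. In particular, every loose block is large.
\end{definition}

The next lemma says that the equations $(E_1),\dots,(E_m)$ form a triangular system.

\begin{lemma}\label{lem:triangular}
Let $k\in[1..m]$. The polynomial $X(\vec z)[k]$ involves only variables of the blocks $1,\dots,k$. If block $k$ is large, then $\vec v_{k,1}[k]=0$ and $X(\vec z)[k]$ does not involve $z_{k,1}$. If block $k$ is not large, then $g_k<L$.
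\end{lemma}

\begin{proof}
By~\ref{B4}, only the first $k$ summands of $X$ contribute to $X(\vec z)[k]$. In these summands, the variables of block $k$ occur only in $\vec d_k(\vec z)[k]$. Suppose that $\lambda=\lambda_{k,1}\ge L$ and $\vec v_{k,1}[k]\ge1$. Then $g_k\ge\vec d_k[k]\ge\lambda$, and~\eqref{eq:bound} gives $2^\lambda\le u_k\le\lambda(1+\lambda)$, which is false for $\lambda\ge32$. Finally, if block $k$ is not large, then~\eqref{eq:bound} gives $2^{g_k}\le L(1+L)<2^L$.
\end{proof}

We split each block into a part proportional to $u_k$ and a rest. Put $\vec\alpha_k=\vec v_{k,1}/\mu_{k,1}$ if block $k$ is large, and $\vec\alpha_k=\vec 0$ otherwise. Put $\vec\beta_k=\vec d_k-u_k\vec\alpha_k$. Observe that the entries of $\vec\alpha_k$ lie in $[0,1]$, and that
\begin{equation}\label{eq:rest}
 \vec d_k(\vec z)-u_k(\vec z)\,\vec\alpha_k\quad\text{does not depend on $z_{k,1}$ when block $k$ is large.}
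\end{equation}
For $k\in[0..m]$, let $\vec\gamma_k=\vec\alpha_k+\vec\beta_{k+1}$, where $\vec\alpha_0=\vec\beta_{m+1}=\vec 0$. Substituting $\vec d_k=u_k\vec\alpha_k+\vec\beta_k$ into $\vec x=\sum_k\vec d_k2^{p_{k-1}}$ gives
\begin{equation}\label{eq:gamma}
 \vec x=\sum\nolimits_{k=0}^m\vec\gamma_k\,2^{p_k}.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $k\in[0..m]$. Then $D\vec\gamma_k\in\Z^n$, and $\vec\gamma_k[i]=0$ for all $i\in[1..k]$. If $k=m$ or block $k+1$ is not loose, then $\norm{\vec\gamma_k}\le3L^2$.
\end{lemma}

\begin{proof}
The first statement follows from the choice of $D$, and the second from~\ref{B4} and Lemma~\ref{lem:triangular}. Let block $l$ be not loose. By~\eqref{eq:rest}, if it is large we may set $z_{l,1}=0$ when computing $\vec\beta_l$. So, in either case, $\vec\beta_l=\vec d_l(\vec z)-u_l(\vec z)\vec\alpha_l$ for some $\vec z$ with all $z_{l,t}\in[0..2L]$. Both terms of this difference are non-negative, so~\eqref{eq:bound} gives $\norm{\vec\beta_l}\le L(1+2L)\le3L^2-1$. Since $\norm{\vec\alpha_k}\le1$, the last statement follows.
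\end{proof}

If no block is loose, then~\eqref{eq:gamma} is the expression required by Proposition~\ref{prop:dichotomy}, with $\vec a_k=D\vec\gamma_k$ and $\norm{\vec a_k}\le3L^3$. It remains to treat the case in which some block is loose.

\section{An exchange in the highest loose block}\label{sec:exchange}

Let $j$ be the largest index of a loose block, and put $\vec w=\vec v_{j,2}-\mu_{j,2}\,\vec\alpha_j$. Then $\norm{\vec w}\le\Delta$. Moreover $\vec w\ne\vec 0$, because the first two generators of block $j$ are linearly independent. By Lemma~\ref{lem:gamma}, $\norm{\vec\gamma_k}\le3L^2$ for all $k\ge j$.

\subsection{The two perturbations are solutions}

\begin{lemma}\label{lem:perturb}
For each $\eps\in\{+1,-1\}$ there is a solution $\vec x^\eps$, with lengths $g^\eps_k$ and cuts $p^\eps_k$, such that:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $g^\eps_k=g_k$ for $k<j$. For every $k$, either $g_k^\eps=g_k$, or both numbers are at least $L$.
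\item $\vec x^\eps-\vec x=\eps\,T\,\vec w\,2^{p_{j-1}}+\sum_{k=j}^m\vec\gamma_k\bigl(2^{p^\eps_k}-2^{p_k}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vec z$ be $\vec\lambda$ with $\lambda_{j,2}$ replaced by $\lambda_{j,2}+\eps T$. For $k=j,\dots,m$ in turn, we make $(E_k)$ true, changing at most $z_{k,1}$. We maintain the following invariant.
\begin{description}
\item[invariant.] Before step $k$, the vector $\vec z$ consists of natural numbers, it satisfies $(E_1),\dots,(E_{k-1})$, and $\vec z\approx_{m-k+1}\vec\lambda$.
\end{description}
The invariant holds for $k=j$. Indeed, $(E_1),\dots,(E_{j-1})$ involve only blocks below $j$, and $\lambda_{j,2}+\eps T\ge L$.

Consider step $k$, and put $g=X(\vec z)[k]$. By Lemma~\ref{lem:period}(a), $g\approx_{m-k+1}g_k$. If block $k$ is not large, then $k>j$ and $g_k<L$. So $g=g_k$, and $(E_k)$ already holds.

Suppose that block $k$ is large. Write $\mu=\mu_{k,1}$, and reset $z_{k,1}$ to the rational number for which $u_k(\vec z)=2^g$. By Lemma~\ref{lem:triangular}, this changes neither $X(\vec z)[k]$ nor the earlier equations, so $(E_1),\dots,(E_k)$ now hold. We have
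\begin{equation}\label{eq:pivot}
 \mu\,(z_{k,1}-\lambda_{k,1})=2^g-2^{g_k}-\begin{cases}\eps\,T\mu_{j,2}&\text{if }k=j,\\0&\text{if }k>j.\end{cases}
\end{equation}
By Lemma~\ref{lem:period}(b), the right-hand side is divisible by $R^{m-k+1}$. Since $\mu$ divides $R$, the difference $z_{k,1}-\lambda_{k,1}$ is an integer multiple of $R^{m-k}$. To restore the invariant, it remains to show that $z_{k,1}\ge L$.
\begin{description}
\item[case: $g=g_k$.] If $k>j$, then $z_{k,1}=\lambda_{k,1}\ge L$. If $k=j$, then~\eqref{eq:pivot} gives $z_{j,1}\ge\lambda_{j,1}-\Delta T\ge L$, because $\lambda_{j,1}\ge\lambda_{j,2}\ge2L$.

\item[case: $g\ne g_k$.] Then $g\ge L$. We first check that $z_{k,t}\le2g$ for all $t\ge2$. For $k>j$, this holds because block $k$ is not loose. For $k=j$, the change from $g_j$ to $g$ was caused by $z_{j,2}$ alone. So $\vec v_{j,2}[j]\ge1$, and therefore $z_{j,2}\le g$. For $t\ge3$ we then get $z_{j,t}\le\lambda_{j,2}\le g+T\le2g$.

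Now apply~\eqref{eq:bound} with $z_{k,1}$ replaced by $0$. Since $g\ge L\ge32$, we obtain
\[
 \mu\,z_{k,1}\ \ge\ 2^g-L(1+2g)\ \ge\ 2^g-g(1+2g)\ \ge\ g^2\ \ge\ \mu L .
\]
\end{description}

After step $m$, the vector $\vec x^\eps=X(\vec z)$ is a solution by Lemma~\ref{lem:glue}. The blocks below $j$ were not changed, and $\vec z\approx_0\vec\lambda$. So (a) follows from Lemmas~\ref{lem:triangular} and~\ref{lem:period}(a).

Apart from $z_{j,2}$, we changed only first coefficients of large blocks. By~\eqref{eq:rest}, the vector $\vec d_k(\vec z)-u_k(\vec z)\vec\alpha_k$ equals $\vec\beta_k$ for $k\ne j$, and it equals $\vec\beta_j+\eps T\vec w$ for $k=j$. The substitution that gave~\eqref{eq:gamma} now gives $\vec x^\eps=\eps T\vec w\,2^{p^\eps_{j-1}}+\sum_{k=0}^m\vec\gamma_k2^{p^\eps_k}$. Since $p^\eps_k=p_k$ for $k<j$, subtracting~\eqref{eq:gamma} yields~(b).
\end{proof}

\subsection{The two perturbations move in opposite directions}

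We write $\vec x^+$ and $\vec x^-$ for the two solutions of Lemma~\ref{lem:perturb}. The next lemma completes the proof of Proposition~\ref{prop:dichotomy}.

\begin{lemma}\label{lem:flank}
The solutions $\vec x^+$ and $\vec x^-$ flank $\vec x$.
\end{lemma}

\begin{proof}
If $\vec x^\eps=\vec x$, then the cuts agree, and Lemma~\ref{lem:perturb}(b) gives $\vec w=\vec 0$. This is false, so both solutions differ from $\vec x$.

Let $f\colon\R^n\to\R$ be a sum of distinct coordinates. Call $f$ \emph{balanced} if $f(\vec x^+-\vec x)$ and $f(\vec x^--\vec x)$ have opposite signs.

\begin{claim}
If $\pi_k$ is balanced for every $k\in[j..m]$ with $f(\vec\gamma_k)\ne0$, then $f$ is balanced.
\end{claim}

The claim implies the lemma. By Lemma~\ref{lem:gamma}, $\pi_l(\vec\gamma_k)=0$ for all $k\ge l$. So the claim shows, by induction on $l$, that every $\pi_l$ is balanced. It then applies to each single coordinate.

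To prove the claim, we start from Lemma~\ref{lem:perturb}(b):
\begin{equation}\label{eq:diff}
 f(\vec x^\eps-\vec x)=\eps\,Tf(\vec w)\,2^{p_{j-1}}+\sum\nolimits_{k=j}^mf(\vec\gamma_k)\bigl(2^{p^\eps_k}-2^{p_k}\bigr).
\end{equation}
Split $[j..m]$ into intervals, starting a new interval at $j$ and at every $k$ with $g_k\ge L$. Consider an interval $I$ with first element $r$. By Lemma~\ref{lem:perturb}(a), the lengths $g_k$ with $k\in I\setminus\{r\}$ are unchanged, so $p^\eps_k-p_k=p^\eps_r-p_r$ for all $k\in I$. The total contribution of $I$ to~\eqref{eq:diff} is thus
\[
 \Gamma_I\cdot\bigl(2^{p^\eps_r}-2^{p_r}\bigr),\qquad\text{where }\ \Gamma_I=\sum\nolimits_{k\in I}f(\vec\gamma_k)\,2^{p_k-p_r}\ \in\ \tfrac1D\Z
\]
does not depend on $\eps$. If $\Gamma_I\ne0$, then $f(\vec\gamma_k)\ne0$ for some $k\in I$, and by hypothesis $p^+_r-p_r$ and $p^-_r-p_r$ have opposite signs. Hence the contributions of every interval for $\eps=+1$ and for $\eps=-1$ have opposite signs. In particular, one is zero exactly when the other is.

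If all contributions are zero, then~\eqref{eq:diff} reduces to its first term, and $f$ is balanced. Otherwise, let $I$ be the last interval with a non-zero contribution, and let $r$ be its first element. It suffices to show that this contribution determines the sign of~\eqref{eq:diff}, for each $\eps$.

We have $g_r\ge L$, since otherwise $r=j$ and $p^\eps_r=p_r$. By Lemma~\ref{lem:perturb}(a), also $g^\eps_r\ge L$. Put $M=\max(p_r,p^\eps_r)$. As $p^\eps_r\ne p_r$ and $|\Gamma_I|\ge1/D$, the contribution of $I$ has absolute value at least $2^M/(2L)$. All the cuts $p_k$ and $p^\eps_k$ with $k<r$ are at most $M-L$. So the first term of~\eqref{eq:diff} and the terms with $k<r$ have total absolute value at most
\[
 (nL+3mnL^2)\,2^{M-L}\ \le\ 4L^4\,2^{M-L}\ <\ 2^M/(2L),
\]
where we used that $2^L>8L^5$ for $L\ge32$. The intervals after $I$ contribute zero, and the claim follows.
\end{proof}

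\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Consider an instance of ILEP with objective $\tau$ and an optimal solution $\vec y^*$. Number the variables so that $y^*_1\le\dots\le y^*_s$, and put $m=s+1$.

\paragraph*{Reduction to a block system.}
We add variables over $\N$ in four steps.
\begin{enumerate}[itemsep=1pt]
\item Add a variable equal to $2^{y_l}-1$ for each $l$, and a variable equal to $(y_i\bmod2^{y_l})$ for each $i$ and $l$. Every term of the instance is now an affine function of the variables.
\item Turn each inequality into an equation with a slack variable. Add a variable $o$, with the equation $o=\tau$ if $\tau(\vec y^*)\ge0$, and $o=-\tau$ otherwise.
\item Add a variable $y_m$, equal to the sum of all the variables so far.
\item Add variables $\vec x[1],\dots,\vec x[m]$, with the equations $y_k=\vec x[1]+\dots+\vec x[k]$ for $k\in[1..m]$.
\end{enumerate}
List all the variables in a vector $\vec x$ that starts with those of the last step. In every solution we have $y_k=\pi_k(\vec x)$, and every variable is at most $y_m$. We have thus built a block system, and its size is polynomial in the size of the instance.

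Every solution of this system restricts to a solution of the instance, and $\vec y^*$ extends to a solution of the system. Call a solution of the system \emph{optimal} if its restriction is optimal. Optimal solutions therefore exist. Depending on the instance, they are exactly the solutions that maximize $o$, or exactly those that minimize $o$.

\paragraph*{An optimal solution that is not flanked.}
The lexicographic order well-orders $\N^n$, so there is a lexicographically least optimal solution $\vec x$. Suppose that two solutions $\vec x^+$ and $\vec x^-$ flank it. If one of them changed the value of $o$, then the other would change it in the opposite direction, and one of the two would be better than $\vec x$. So both are optimal. They first differ from $\vec x$ in the same coordinate, and there one of them is smaller than $\vec x$. This contradicts the choice of $\vec x$.

\paragraph*{The straight-line program.}
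By Proposition~\ref{prop:dichotomy}, $\vec x=\frac1D\sum_{l=0}^m\vec a_l\,2^{\pi_l(\vec x)}$, where $\pi_k(\vec a_l)=0$ for all $l\ge k$. Apply $\pi_k$ to both sides, and write $a_{k,l}=\pi_k(\vec a_l)$. The optimal solution $(y_1,\dots,y_s)$ obtained from $\vec x$ then satisfies
\begin{equation}\label{eq:final}
 y_k=\frac1D\Bigl(a_{k,0}+\sum\nolimits_{l=1}^{k-1}a_{k,l}\,2^{y_l}\Bigr)\qquad\text{for }k\in[1..s],
\end{equation}
where $D$ and the $a_{k,l}$ are integers of polynomial bit size.

The ILESLP first computes $0$ and $2^0$. For $k=1,\dots,s$, it evaluates the parenthesis in~\eqref{eq:final} by integer scalings and additions, scales the result by $1/D$ to obtain $y_k$, and computes $2^{y_k}$. All the values are integers, because each $y_k$ is a natural number. There are $O(s^2)$ assignments, each of polynomial size. This proves Theorem~\ref{thm:main}.\qed

\end{document}
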